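\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thmI}{Theorem}
\newtheorem{corI}[thmI]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remI}[thmI]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\h}{\mathcal H^{d-1}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\nb}{\nabla}
\newcommand{\pt}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact stripes for an open set of competing interactions:\\ ground states and rigidity estimates}
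\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sharp interface Ohta--Kawasaki energy with an arbitrary small, smooth, translation invariant perturbation. The perturbation may make the surface tension anisotropic and may contain interactions of either sign between any number of points. We prove that the ground states are exactly periodic stripes in dimensions two and three, and in every dimension if the energy is centrally symmetric. The admissible size of the perturbation does not depend on the domain. For interactions which are symmetric in the two phases, the same holds near a positive kernel of finite range. We also show that the excess energy controls the local distance to stripes.
\end{abstract}

\section{Introduction}

Given a flat torus $\T=\R^d/\Lambda$ with $d\ge2$, we consider functions $u:\T\to\{\pm1\}$ and energies in which a surface tension competes with a repulsive interaction. When the two phases have comparable volumes, minimizers are expected to be periodic stripes, and this should not depend on the details of the model. The known proofs do depend on them. Each uses an exact property of the interaction, such as reflection positivity or the fact that the kernel is a Green function, and a generic perturbation destroys this property. Strict stability of stripes does not close the gap: stripes can be bent and stretched over long distances at very little cost, so the stability constant degenerates as the torus grows. We prove that exact stripes nevertheless persist on an open set of energies which is independent of the torus.

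\subsection{Definitions and context}

For $u\in BV(\T,\{\pm1\})$, identified with its periodic lift, let $\Gamma$ be the reduced boundary of $\{u=1\}$ and $\nu$ its outer normal. We study
\begin{equation}\label{energy}
\E(u):=\int_\Gamma\Big(\frac23+\psi(\nu)\Big)d\h+\frac12\int_\T(u-m)\,G_\kappa*(u-m)\,dx+\int_\T f\big(u(x+\cdot)\big)\,dx.
\end{equation}
The coefficients $2/3$ and $1/2$ only fix the units of length and energy. The function $\psi$ is defined on the unit sphere and extended $1$-homogeneously.

The last term is a general many-body interaction. Fix a large integer $N$. A \emph{monomial} of degree $n\ge1$ and range $R\ge1$ is a functional
\[
u\mapsto\int K(z_1,\dots,z_n)\,u(z_1)\cdots u(z_n)\,dz_1\cdots dz_n,\qquad \supp K\subset (B_R)^n,
\]
and its \emph{size} is $(nR)^N\|K\|_{W^{N,1}(\R^{nd})}$. We allow any countable sum $f$ of monomials, and $\|f\|$ is the infimum of the sum of their sizes over all such decompositions. By a dyadic decomposition, this includes smooth kernels with fast enough algebraic decay.

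For the kernel $G_\kappa$ we consider two cases.
\begin{itemize}
\item[(C)] \emph{Coulomb case.} Here $\kappa=0$, $G_0*=(-\Delta)^{-1}$, and admissible functions $u$ have mean $m$. For $\psi=f=0$ this is the Ohta--Kawasaki energy \cite{OK}.
\item[(S)] \emph{Screened case.} Here $\kappa>0$, $m=0$, the mean of $u$ is free, and the monomials of $f$ have even degree. We fix a radial Schwartz probability density $\eta$ whose Fourier transform $\hat\eta(\xi)=\int\eta\, e^{-ix\cdot\xi}dx$ is non-negative and supported in $B_1$, and we set $\hat G_\kappa(\xi):=(1-\hat\eta(\xi/\kappa))/|\xi|^2$.
\end{itemize}
In case (S), $G_\kappa$ is the potential of a point charge screened by the cloud $\eta_\kappa:=\kappa^d\eta(\kappa\,\cdot)$. It is smooth away from the origin and decays rapidly with all its derivatives. By Gauss' law it is positive and radially decreasing.

We now describe the stripes. Put $\tau:=(1+m)/4$ and $b:=(1-m^2)/4$. Let $U$ be the even $1$-periodic function equal to $1$ on $(-\tau,\tau)$ and to $-1$ on $(\tau,1-\tau)$. Let $W$ be the odd periodic function with $W'=U-m$. It oscillates between $W(\pm\tau)=\pm b$. For an affine function $\ell(x)=k\cdot x+\te$ with $k\in A:=\{1/5\le|k|\le1/3\}$, set
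\[
u_\ell:=U(\ell),\qquad w_\ell:=W(\ell)\frac{k}{|k|^2},\qquad \nu_\ell:=\frac{W(\ell)}{b}\frac k{|k|}.
\]
Then $\Div w_\ell=u_\ell-m$, and $\nu_\ell$ extends the normal to the interfaces. For $\kappa\le1$, the energy of $u_\ell$ per unit volume is
\begin{equation}\label{Ek}
E(k):=E_0(k)+\psi(k)+\psi(-k)+\int_0^1f\big(z\mapsto U(k\cdot z+\te)\big)d\te,\qquad E_0(k):=\frac43|k|+\frac{b^2}{6|k|^2}.
\end{equation}
With $E_*:=\min_AE$, we ask:
\begin{equation}\label{question}
\text{``Is $\E(u)\ge E_*|\T|$ on every torus, with equality only for stripes?''}
\end{equation}

In one dimension, periodicity results of this type go back to M\"uller \cite{Mu} and, through reflection positivity, to Giuliani, Lebowitz and Lieb \cite{GLL}. In higher dimensions, exact stripes were obtained near a critical coupling by Giuliani and Seiringer \cite{GS} on the lattice and, after \cite{GR}, by Daneri and Runa \cite{DR1,DR2} in the continuum. These works treat reflection positive pair interactions. The rigidity step of \cite{GR,DR1} rests on a term which penalizes oscillations in two directions at once. Goldman and Merlet \cite{GM} isolated this mechanism and made it quantitative. Their paper is the starting point of this one: we prove a quantitative rigidity estimate for stripes of arbitrary orientation and use it to remove the structural assumptions on the interaction.

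The closest results are due to Reggiani. He answered \eqref{question} for the isotropic Ohta--Kawasaki and Yukawa energies with $m=0$, first for $d\le7$ \cite{R1} and then in all dimensions by a calibration \cite{R2}. Using the regularity of minimizers, he also treated the Ohta--Kawasaki energy with small $m$ for $d\le7$ \cite[Theorem B]{R2}. For anisotropic surface tensions, global minimality of a single lamella is known on a fixed two-dimensional torus when the repulsion is weak \cite{Fi,BF}.

\subsection{The ground states: Question \eqref{question}}

\begin{thmI}\label{thm:main}
There exist $N$ and $\delta>0$, depending only on $d$ and $\eta$, with the following property. In case {\rm(C)} or {\rm(S)}, assume that
\begin{equation}\label{small}
|m|+\kappa+\|\psi\|_{C^N(\mathbf S^{d-1})}+\|f\|\le\delta.
\end{equation}
If $d\ge4$, assume also that $\E(u(-\,\cdot))=\E(u)$ for all $u$. Then for every torus $\T$ and every admissible $u$,
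\[
\E(u)\ge E_*|\T|.
\]
Equality holds if and only if $u=u_\ell$ for an affine function $\ell$ with $\nb\ell\in A$ and $E(\nb\ell)=E_*$.
\end{thmI}

Every $u_\ell$ is periodic with respect to some lattice. Hence $E_*$ is the least energy density among all periodic configurations, and only stripes attain it. For $d\le3$ in case (C), the energies with striped ground states thus have non-empty interior among all energies of the form \eqref{energy}. The symmetry required for $d\ge4$ holds for instance if $\psi$ is even and $f$ is any pair interaction.

Case (S) gives an open set of short range models of the type studied in \cite{GR,DR2}.

\begin{corI}\label{cor}
For every $d\ge2$ there is a non-negative, radially non-increasing, compactly supported kernel $K_0\in L^1(\R^d)$ with the following property. If $K-K_0$ is even and lies in a suitable neighborhood of $0$ in the Schwartz space, then the energy
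\[
\frac23\operatorname{Per}(\Omega;\T)-\int_\T\int_{\R^d}K(z)\,|\mathbf 1_\Omega(x+z)-\mathbf 1_\Omega(x)|\,dz\,dx,
\]
divided by $|\T|$, attains its minimum over all tori $\T$ and all $\Omega\subset\T$. Every minimizer consists of periodic stripes whose width equals their distance.
\end{corI}

\subsection{Control of the distance to stripes}

Theorem \ref{thm:main} is proved together with the following estimate.

\begin{thmI}\label{thm:quant}
Under the assumptions of Theorem \ref{thm:main},
\[
\int_\T\min_{\nb\ell\in A}\Big[\|u-u_\ell\|_{L^1(B_5(x))}^2+\int_{\Gamma\cap B_5(x)}|\nu-\nu_\ell|^2\,d\h+E(\nb\ell)-E_*\Big]dx\ \les\ \E(u)-E_*|\T|.
\]
\end{thmI}

As in \cite{GM}, the distance is controlled by the square root of the energy. The optimal $\ell$ is allowed to depend on $x$, because stripes can bend.

\begin{remI}
On $\R^d/L\Z^d$ with $L$ large, there are stripes whose wave vector is within $O(1/L)$ of a minimizer of $E$. For a minimizer of $\E$ on this torus, the right-hand side above is therefore $O(L^{d-2})$, whether or not $L$ fits the optimal period.
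\end{remI}

Let us describe the proof. Reggiani's calibration, used with a period which varies in space, extracts from the energy a non-negative term $\RR$. It contains $|w\wedge\nb w|^2$, where $w$ is the field generated by $u$. This is a rotation invariant penalization of simultaneous oscillations in independent directions. We show that $\RR$ controls the sum $\D$ of the squared local distances to stripes. Away from defects, $u$ is then close to $U(\phi)$ for a local phase $\phi$ with wave vector $k$, and $\D$ controls $\int|\nb k|^2+|\nb\phi-k|^2$.

In the theory of Pirogov and Sinai \cite{PS}, where there are finitely many ground states, such a bound would be enough. Here it is not, because the perturbation produces terms which are \emph{linear} in $\nb k$ and $\nb\phi-k$. We prove that, up to quadratic errors, they add up to a divergence, a stress term $\nb E(k)\cdot(\nb\phi-k)$ and a term $\bar M^{ij}(k)\pt_ik_j$. The stress term is absorbed by $E(k)-E_*$. The last term disappears under central symmetry. For $d\le3$ it is always a divergence up to quadratic errors, because the linearized isometric embedding problem is solvable on the circle and on the two-sphere. No regularity theory for minimizers is used.

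Several ingredients are borrowed. The calibration with constant period is from \cite{R2}, which also contains a cancellation of linear terms in the case of the total mean curvature. The local phase is that of the formal theory of Cross and Newell \cite{CN}. The redistribution of a non-local term along segments goes back to Irving and Kirkwood \cite{IK}. Rigidity and cancellation of linear terms are combined in a similar spirit in Theil's work on crystallization \cite{Th}.

\subsection{Further questions}

The constant $\delta$ is not explicit, since some steps use compactness. We do not know whether central symmetry is needed for $d\ge4$. Perturbations with singular kernels, diffuse interfaces and lattice models are not covered.

\subsection{Conventions and notation}

We assume \eqref{small} throughout, with $\delta$ small. We write $X\les Y$ or $X=O(Y)$ if $|X|\le CY$ with $C$ depending only on $d$ and $\eta$. Repeated indices are summed. A bar denotes the mean over $\te\in\R/\Z$. Integrals in $x$ with no domain are over $\T$, and $\|\cdot\|_2$ is the norm of $L^2(\T)$. We write $\hat k=k/|k|$ for vectors, $x=(x',x_d)$, and $\nb'$ for the gradient in $x'$. For slicing of $BV$ functions we refer to \cite{AFP}.

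\subsection{Outline of the paper}

Section \ref{S2} contains the calibration and the local rigidity estimate. In Section \ref{S3} we construct the phase. In Section \ref{S4} we expand the energy and prove the results stated above.

\section{The calibration and the local rigidity estimate}\label{S2}

Let $u$ be admissible. Put $\mu:=0$ in case (C) and $\mu:=\eta_\kappa*u$ in case (S), so that $m\mu=0$. Define $v$ and $w$ on $\T$ by
\[
\Delta v=q:=u-m-\mu,\qquad w:=\nb v.
\]
Since $|q|\le3$, $w$ is continuous and $\nb w$ has all finite powers integrable. We have
\begin{equation}\label{N}
\mathcal N:=\frac12\int(u-m)\,G_\kappa*(u-m)-\frac12\int|w|^2\gtrsim\delta^{-2}\|\mu\|_2^2.
\end{equation}
Indeed, both sides vanish in case (C). In case (S) the Fourier multiplier of $2\mathcal N$ is $\hat\eta(\xi/\kappa)\hat G_\kappa(\xi)$, and $\hat G_\kappa\gtrsim\kappa^{-2}$ on $B_\kappa$.

Fix an even Schwartz function $\vartheta$ whose Fourier transform equals $1$ on $B_{1/2}$ and is supported in $B_1$. Then $\mu=\vartheta*\mu$, and therefore
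\begin{equation}\label{band}
\|\nb\mu\|_2^2+\int\sup_{B_{101}(x)}\mu^2\,dx\les\|\mu\|_2^2.
\end{equation}

Let $\sigma:\T\to[9/10,11/10]$ be Lipschitz continuous. Define
\[
(g,\gamma_1,\gamma_2)(p):=\begin{cases}\big(\frac32p-\frac12p^3,\ \frac14p^2,\ \frac34p^2\big)&\text{if }0\le p\le1,\\[2pt]
\big(1,\ \frac1p-\frac3{4p^2},\ \frac3{4p^2}\big)&\text{if }p\ge1.\end{cases}
\]
Then $g'=\frac32(1-p^2)_+$, $\gamma:=\gamma_1+\gamma_2=g/p-g'$ and $(p\gamma_1)'=\gamma_2$. We evaluate these functions at $p:=\sigma|w|$ and set $X:=g(p)\hat w$, where $\hat w$ is any unit vector if $w=0$. In the splitting $\R\hat w\oplus\hat w^\perp$, the Hessian $\nb^2v$ has a scalar block $H_0$, a mixed block $H_1$ and a tangential block $H_2$. Put $T:=\operatorname{tr}H_2$, so that $q=H_0+T$. We introduce the non-negative measure
\[
\RR_\sigma:=\frac23(1-X\cdot\nu)\,\h\llcorner\Gamma+\Big[\frac\sigma2(u-m)^2(p^2-1)_++\frac\sigma3\big(\gamma|H_1|^2+\gamma_1|H_2|^2+\gamma_2T^2\big)\Big]dx.
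\]
Where $w$ is bounded, it controls $|w\wedge\nb w|^2=|w|^2(|H_1|^2+|H_2|^2)$. On $\Gamma$ we have
\begin{equation}\label{tilt}
1-X\cdot\nu\ge\max\big((1-p)_+^2,\ \tfrac14|\nu-\hat w|^2\big).
\end{equation}
For constant $\sigma$ and $\mu=0$, the next computation is that of \cite{R2}.

\begin{proposition}\label{prop:cal}
Let
\[
L_\sigma:=\frac\sigma2(u-m)^2(1-p^2)+\frac12|w|^2+\frac12(u-m)(1-p^2)_+\,w\cdot\nb\sigma.
\]
Then
\begin{multline*}
\frac23\h(\Gamma)+\frac12\int|w|^2=\RR_\sigma(\T)+\int L_\sigma-\int\Big[\sigma(1-p^2)_+u\,\mu+\frac13X\cdot\nb\mu\Big]\\
+O\Big(\|\mu\|_2^2+\|\nb\sigma\|_2\big(\|\mu\|_2+\RR_\sigma(\T)^{1/2}\big)\Big).
\end{multline*}
\end{proposition}

\begin{proof}
By the divergence theorem and the chain rule,
\[
2\int_\Gamma X\cdot\nu=\int (q\Div X-X\cdot\nb\mu),\qquad \Div X=\sigma(g'q+\gamma T)+g'\,w\cdot\nb\sigma.
\]
The field $Z:=qw-\nb^2v\,w=|w|(T\hat w-H_1)$ satisfies, by mollification of $v$,
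\[
\Div Z=q^2-|\nb^2v|^2=2H_0T+T^2-2|H_1|^2-|H_2|^2.
\]
We test this identity with $\sigma\gamma_1(p)$, whose gradient is $\sigma^2\gamma_1'(H_0\hat w+H_1)+\gamma_2\nb\sigma$. Since $2\gamma_1+p\gamma_1'=\gamma$, we get
\[
\int\sigma\gamma\,qT=\int\sigma\big(\gamma|H_1|^2+\gamma_1|H_2|^2+\gamma_2T^2\big)-\int\gamma_2Z\cdot\nb\sigma.
\]
Since $p^2\gamma_2\le1$, we have $\|\gamma_2Z\|_2^2\les\RR_\sigma(\T)$. It remains to insert $q^2=(u-m)^2-2u\mu+\mu^2$ and $(1-p^2)_+=1-p^2+(p^2-1)_+$, and to note that $g'|w|$ is bounded.
\end{proof}

We now define the distance to stripes. Let $\varrho(\te):=\dist(\te,\{\pm\tau\}+\Z)$. Given functions $k$ and $\phi$ with values in $A$ and $\R$, we set
\[
\tilde u:=U(\phi),\qquad\tilde w:=W(\phi)k/|k|^2,\qquad\tilde\nu:=W(\phi)\hat k/b,
\]
\[
\omega(k,\phi;B):=\int_B\big(|w-\tilde w|^2+|u-\tilde u|\varrho(\phi)\big)dx+\int_{\Gamma\cap B}|\nu-\tilde\nu|^2d\h.
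\]
These objects do not change when $(k,\phi)$ is replaced by $\pm(k,\phi+j)$ with $j\in\Z$. For affine $\ell$ we write $\omega(\ell;B):=\omega(\nb\ell,\ell;B)$. From now on, affine functions $\ell$ have $\nb\ell\in A$.

\begin{lemma}\label{lem:omega}
Let $B$ be a ball of radius $10$ and $\omega:=\omega(\ell;B)$.
\begin{itemize}
\item[(i)] $\|u-u_\ell\|_{L^1(B)}^2\les\omega$ and $\int_B|w|^2+\h(\Gamma\cap B)\les1+\omega$.
\item[(ii)] If $|k-\nb\ell|+|\phi-\ell|\le\eps$ on $B'\subset B$, then $\omega(k,\phi;B')+\|u-\tilde u\|^2_{L^1(B')}\les\omega+\eps^2$.
\item[(iii)] For any $\ell,\ell'$ there are a sign and $j\in\Z$ with $\|\ell\pm\ell'-j\|_{C^1(B_6)}\les\|w_\ell-w_{\ell'}\|_{L^2(B_6)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $B\cap\{\varrho(\ell)\le t\}$ has measure $O(t)$, so $\|u-u_\ell\|_{L^1(B)}\les t+\omega/t$ for all $t>0$. For the perimeter, use $1\le|\nu-\nu_\ell|^2+2\nu\cdot\nu_\ell$ and the divergence theorem for the Lipschitz field $\nu_\ell$.

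(ii) We have $|\tilde w-w_\ell|+|\tilde\nu-\nu_\ell|\les\min(\eps,1)$, $|\varrho(\phi)-\varrho(\ell)|\le\eps$, and $\tilde u=u_\ell$ where $\varrho(\ell)>\eps$. We conclude by (i).

(iii) The map $(k,\te)\mapsto w_\ell$ is $C^1$ from $A\times\R/\Z$ to $L^2(B_6)$, and it depends continuously on $m$. It is injective up to the sign of $\ell$, since $B_6$ contains two periods. Its derivative in the direction of an affine function $\dot\ell$ jumps across each interface by a non-zero multiple of $\dot\ell$. An affine function vanishing on two parallel interfaces is zero, so the differential is injective. The claim follows by compactness.
\end{proof}

\begin{proposition}\label{prop:rig}
Let $\sigma_0\in[9/10,11/10]$ and
\[
\eps^2:=\RR_\sigma(B_{100})+\sup_{B_{100}}\big(|\sigma-\sigma_0|^2+\mu^2\big).
\]
There is an affine function $\ell$ with $|\nb\ell|=b\sigma_0$ and $\omega(\ell;B_{10})\les\eps^2$.
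\end{proposition}

\begin{proof}
Put $w_*:=1/\sigma_0$. We have $\int_{B_{100}}|w|^2\les1+\eps^2$, so $\|w\|_{W^{1,2d}(B_{95})}\les1+\eps$ by elliptic regularity. The field $X_0:=g(\sigma_0|w|)\hat w$ obeys the same bound, and $|X-X_0|\le1/2$. We integrate $\frac12\le(1-X\cdot\nu)+X_0\cdot\nu$ over $\Gamma$ against a cut-off function. The divergence theorem gives $\h(\Gamma\cap B_{90})\les1+\eps^2$. Hence any $\ell$ with $|\nb\ell|=b\sigma_0$ will do unless $\eps$ is small, which we now assume. We write $o(1)$ for quantities which tend to $0$ with $\eps$, uniformly in all the data.

\medskip
\emph{Step 1. There is $\ell_0$ with $|\nb\ell_0|=b\sigma_0$ such that $w-w_{\ell_0}=o(1)$ in $L^\infty(B_{80})$ and $u-u_{\ell_0}=o(1)$ in $L^1(B_{80})$.}

Along a sequence with $\eps\to0$ we may assume that $m$ and $\sigma_0$ converge, that $w$ converges uniformly and weakly in $H^1(B_{90})$, and that $u$ converges in $L^1(B_{90})$. We must show that the limit is a stripe pattern. It satisfies
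\[
\Div w=u-m,\qquad|w|\le w_*,\qquad w\wedge\nb w=0.
\]
By \eqref{tilt}, $u$ is locally constant in the open set $O:=\{|w|<w_*\}$. Almost everywhere outside $O$ we also have $\nb|w|^2=0$, hence $\nb w=0$, which contradicts $u-m\ne0$. So $O$ has full measure.

In a component of $O$, $\Delta v$ is a constant $q_0=\pm1-m$ and $v$ is analytic. The direction $\hat w$ is locally constant where $w\ne0$. By analyticity, $w=q_0(x\cdot e-c)e$ in the whole component, for a unit vector $e$ and a constant $c$. The component is thus the slab $B_{90}\cap\{|q_0||x\cdot e-c|<w_*\}$. These slabs are disjoint and have widths bounded below. They are therefore locally finite, and their closures cover $B_{90}$. A point on a face of one slab then lies on a face of a second slab, and the two faces coincide by disjointness. On a face, $w$ equals $w_*\sgn q_0$ times the outer normal. As $w$ is continuous, adjacent slabs belong to opposite phases. This proves the claim. We choose coordinates in which $\nb\ell_0$ is parallel to $e_d$.

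\medskip
\emph{Step 2. There is $\lambda\in\R^{d-1}$ with $\|\nb'v-\lambda\pt_dv\|_{H^1(B_{30})}\les\eps$.}

It suffices to find such a $\lambda$ on each ball of radius $1/30$ centered in $B_{30}$. Indeed, by Step 1 the $L^2$ norm of $\pt_dv$ is bounded below on balls of radius $1/60$, so the constants found on neighboring balls differ by $O(\eps)$.

Suppose first that the center is at distance at least $1/15$ from the planes $\{w_{\ell_0}=0\}$. Then $|\pt_dv|\gtrsim1$ in the ball. So $H_1$, $H_2$ and the gradient of the bounded function $\nb'v/\pt_dv$ are $O(\eps)$ in $L^2$. Let $\lambda$ be the mean of this function. The claim follows from the Poincar\'e inequality, the product rule and $|\nb^2v|\les1+|H_1|+|H_2|$.

Otherwise, after a translation, the ball is contained in $B_{1/10}$, and $w_{\ell_0}=q_0x_de_d$ in $B_{1/2}$ with $q_0=\pm1-m$. There $p\le2/3$, so $\h(\Gamma\cap B_{1/2})\les\eps^2$. By the relative isoperimetric inequality, $\|q-q_0\|_{L^2(B_{1/2})}\les\eps$. Hence there is $v^0$ with $\Delta v^0=q_0$ and $\|v-v^0\|_{H^2(B_{1/2})}\les\eps$. The functions $s:=\pt_dv^0/q_0$ and $h:=\nb'v^0/q_0$ are harmonic, and $(h,s)=(0,x_d)+o(1)$ in $C^1(B_{2/5})$. From
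\[
\nb v^0\wedge\nb^2v^0=w\wedge\nb w-w\wedge\nb^2(v-v^0)-\nb(v-v^0)\wedge\nb^2v^0
\]
we get $\int_{B_{2/5}}s^4|\nb(h/s)|^2\les\eps^2$.

We use $(x',s)$ as coordinates. On each of the two cylinders $\{|x'|<1/4,\ 0<\pm s<1/4\}$ we combine the Poincar\'e and trace inequalities on $\{|s|>1/8\}$ with Hardy's inequality
\[
\int_0^{1/4}s^2|\varphi(s)-\varphi(1/4)|^2ds\le\frac49\int_0^{1/4}s^4|\varphi'(s)|^2ds.
\]
This gives constants $\lambda^\pm$ such that $h-\lambda^\pm s=O(\eps)$ in $L^2$ of the corresponding cylinder. Thus
\[
h-\lambda^-s=(\lambda^+-\lambda^-)s_++O(\eps)\qquad\text{in }L^2(B_{1/5}).
\]
The left-hand side is harmonic, while $s_+=(x_d)_++o(1)$ stays at a positive $L^2$ distance from the harmonic functions. Therefore $|\lambda^+-\lambda^-|\les\eps$. Interior estimates give $\|h-\lambda^-s\|_{H^1(B_{1/10})}\les\eps$, which proves the claim.

By Step 1, $\lambda=o(1)$. After a small rotation we may assume that
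\begin{equation}\label{flat}
\|\nb'v\|_{H^1(B_{30})}\les\eps,\qquad\|\nb'v\|_{L^\infty(B_{30})}=o(1).
\end{equation}

\emph{Step 3. Slicing.} Let $I:=(-10,10)$. For $|x'|<10$ set
\[
\eps(x')^2:=\eps^2+\int_I\big(|\nb'v|^2+|\nb\nb'v|^2+(p^2-1)_+\big)dx_d+\sum_{\Gamma\cap(\{x'\}\times I)}(1-X\cdot\nu).
\]
Then $\int\eps(x')^2dx'\les\eps^2$. For almost every $x'$, $u(x',\cdot)$ is a step function. It jumps exactly at the points of $\Gamma$, downwards if $\nu_d>0$ and upwards if $\nu_d<0$. Since $\pt_dw_d=u-m-\mu-\Delta'v$, there is a primitive $P$ of $u(x',\cdot)-m$ with $|w-Pe_d|\les\eps(x')$ on the line.

Assume that $\eps(x')$ is below a small constant. Since $P$ is Lipschitz continuous, the bound on $\int_I(p^2-1)_+$ gives $|P|\le w_*+C\eps(x')$. At each jump, \eqref{tilt} then gives $P=w_*\sgn\nu_d+O(\eps(x'))$ and $|\nu-\sigma_0w|\les\eps(x')$. So up to $O(\eps(x'))$, the complete layers have the widths $2w_*/(1\mp m)$ of exact stripes, and the two end layers are not wider. Hence there is $\ell_{x'}(x)=b\sigma_0x_d+\te(x')$ such that, on the line,
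\begin{equation}\label{line}
|w-w_{\ell_{x'}}|\les\eps(x'),\qquad u=u_{\ell_{x'}}\ \text{ where }\varrho(\ell_{x'})\ge C\eps(x').
\end{equation}
On the other lines \eqref{line} holds with $\te(x')=0$, because $w$ is bounded.

By \eqref{flat}, $\nb'w_d=\pt_d\nb'v$ is $O(\eps)$ in $L^2$. By the Poincar\'e inequality we can choose $y'$ with $\eps(y')\les\eps$ and $\int\|w_d(x',\cdot)-w_d(y',\cdot)\|^2_{L^2(I)}dx'\les\eps^2$. Then \eqref{line} yields $\dist(\te(x')-\te(y'),\Z)\les\eps_1(x')$, where
\[
\eps_1(x'):=\eps(x')+\|w_d(x',\cdot)-w_d(y',\cdot)\|_{L^2(I)}.
\]
We take $\ell:=\ell_{y'}$. Each line contributes $O(\eps_1(x')^2)$ to the volume integral in $\omega(\ell;B_{10})$.

For the surface integral, call a point of $\Gamma$ \emph{cheap} if $1-X\cdot\nu\le1/100$. The other points have area $O(\eps^2)$. At a cheap point, \eqref{tilt} and \eqref{flat} give $|\nu_d|\ge1/2$ and $\sigma_0w_d\sgn\nu_d\ge1/2$. The sign of $\nu_d$ alternates along a line and $w$ is uniformly H\"older continuous, so consecutive jumps which are both cheap are at distance $\gtrsim1$. A line therefore has $O(1+\eps(x')^2)$ jumps. Whether $\eps(x')$ is small or not, the sum of $|\nu-\nu_\ell|^2$ over these jumps is $O(\eps_1(x')^2)$. The area formula on the cheap set concludes the proof.
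\end{proof}

\section{The local phase and the control of the distance to stripes}\label{S3}

We start with the regularity of $E$. For a monomial $f$ and $|u|\le1$, let
\[
f'(u;z):=\sum_{i=1}^n\int K|_{z_i=z}\prod_{l\ne i}u(z_l)\,dz_l.
\]
For $\ell(z)=k\cdot z+\te$ put $F(k,\te):=f(u_\ell)$ and $Q(k,\te,z):=f'(u_\ell;z)$. A change of $(k,\te)$ amounts to an affine change of the variables $z_l$, which can be transferred to $K$. Each derivative in $(k,\te)$ thus costs one derivative of $K$ and a factor $O(nR)$. We also use the embedding $W^{d,1}(\R^d)\subset C_0(\R^d)$ in one or two of the variables. We obtain
\begin{gather}
\|F\|_{C^9}+\|Q\|_{C^9}\le\Theta,\label{FQ}\\
\Big|f(u)-f(u_\ell)-\int Q(k,\te,z)(u-u_\ell)(z)\,dz\Big|\le\Theta\|u-u_\ell\|^2_{L^1(B_R)}.\label{taylor}
\end{gather}
Here and below, $\Theta$ denotes a quantity of the form $C(nR)^{N'}\|K\|_{W^{N',1}}$, where $N'$ depends only on $d$ and may increase finitely many times. We take $N\ge9$ larger than all the $N'$ which occur. For a suitable decomposition of a general $f$, the sum of the $\Theta$ over its monomials is $O(\delta)$.

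In particular $\|E-E_0\|_{C^9(A)}\les\delta$. So $E$ is uniformly convex along rays, and on the ray through $k$ it has a unique minimum point $\pi(k)$. The hypersurface $\Sigma:=\pi(A)=-\Sigma$ is $O(\delta)$-close in $C^8$ to the sphere of radius $1/4$, and $E_*=\min_\Sigma E=\frac12+O(\delta)$. On $\Sigma$ the radial derivative of $E$ vanishes, and $E-E_*$ is non-negative with $C^2(\Sigma)$ norm $O(\delta)$. Hence
\begin{equation}\label{stress}
|\nb E(k)|^2\les\delta\,(E(k)-E_*)\qquad\text{for }k\in\Sigma.
\end{equation}

We now construct the phase. Replacing $\Lambda$ by a multiple of itself does not affect the statements to be proved, so we assume that balls of radius $200$ embed in $\T$. Let $\mathcal Y$ be a maximal $1$-separated subset of $\T$. Let $(\varphi_y)_{y\in\mathcal Y}$ be a smooth partition of unity with $\supp\varphi_y\subset B_2(y)$ and $|\nb\varphi_y|\les1$. For $y\in\mathcal Y$, let $\ell_y$ minimize $\omega(\ell;B_{10}(y))$ under the constraint $\nb\ell\in\Sigma$, and let $\omega_y$ be the minimum. Set
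\[
\D:=\sum_y\omega_y,\qquad D(x)^2:=\sum_{|y-x|\le6}\omega_y,\qquad D_R(x):=\sup_{B_R(x)}D\quad(R\ge1).
\]
Then $\int D_R^2\les R^d\,\D$.

Call $y$ \emph{bad} if $\omega_y\ge c_0$, where $c_0>0$ is a small constant depending only on $d$. Fix a smooth radial $\chi_0$ with values in $[0,1]$, equal to $0$ in $B_3$ and to $1$ outside $B_4$, and put $\chi:=\prod_{y\text{ bad}}\chi_0(\cdot-y)$. By Lemma \ref{lem:omega}(i),
\begin{equation}\label{bad}
D\gtrsim1\ \text{ on }\{\chi<1\},\qquad\int_{\{\chi<1\}}(1+|w|^2)+\h(\Gamma\cap\{\chi<1\})\les\D.
\end{equation}

Let $x\in\supp\chi$. No point $y$ with $|y-x|\le2$ is bad. By Lemma \ref{lem:omega}(iii), we can change the corresponding $\ell_y$ by signs and integers so that $\ell_y-\ell_{y'}=O((\omega_y+\omega_{y'})^{1/2})$ in $C^1$ near $x$. For $c_0$ small this alignment is unique, up to a common sign and a common integer. Near $x$ we define
\[
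\phi:=\sum_y\varphi_y\ell_y,\qquad k:=\pi\Big(\sum_y\varphi_y\nb\ell_y\Big)\in\Sigma,\qquad r:=\nb\phi-k.
\]
With $\phi$ taken modulo $1$, the pair $(k,\phi)$ has two local determinations, which differ by their sign. Every integrand depending on $(k,\phi)$ is understood as the mean over both. This mean is globally defined, so we may integrate by parts.

For $x\in\supp\chi$ and $|y-x|\le2$, the construction gives, at the point $x$,
\begin{equation}\label{phase}
|k-\nb\ell_y|+|\phi-\ell_y|+|\nb k|+|r|\les\Big(\sum_{|y'-x|\le2}\omega_{y'}\Big)^{1/2}\les\min(D,\sqrt{c_0}).
\end{equation}
In particular $\nb\phi\ne0$. By Lemma \ref{lem:omega}(ii), for $B'=B_2(y)\cap\supp\chi$,
\begin{equation}\label{local}
\omega(k,\phi;B')+\|u-\tilde u\|^2_{L^1(B')}\les\inf_{B_2(y)}D^2.
\end{equation}
Summing over $y$, we get
\begin{equation}\label{good}
\int_{\supp\chi}\Big(|w-\tilde w|^2+|u-\tilde u|\big(\varrho(\phi)+D\big)\Big)+\int_{\Gamma\cap\supp\chi}|\nu-\tilde\nu|^2\les\D.
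\end{equation}

We also need estimates on larger balls. Put $\ell^x(x_1):=\phi(x)+k(x)\cdot(x_1-x)$. Call $x$ \emph{$R$-clean} if $\chi=1$ in $B_R(x)$. Other points have $D_R\gtrsim1$, so they form a set of measure $O(R^d\D)$. The derivative of $\ell^x(x_1)$ with respect to $x$ in the direction $e_i$ is $r_i(x)+\pt_ik(x)\cdot(x_1-x)$. Hence, by \eqref{phase} and \eqref{local}, every $R$-clean point $x$ satisfies
\begin{equation}\label{clean}
\sup_{x_1\in B_R(x)}\|\ell^{x_1}-\ell^x\|_{C^1(B_R(x))}\les R^2D_R(x),\qquad\|u-u_{\ell^x}\|_{L^1(B_R(x))}\les R^{d+2}D_R(x).
\end{equation}

Finally, we adapt the calibration to the local period by choosing
\[
\sigma:=1+\chi\,(|k|/b-1),\qquad\RR:=\RR_\sigma(\T).
\]
Since $\Sigma$ is $O(\delta)$-close to a sphere, we have $|\sigma-1|\les\delta$ and $|\nb\sigma|\les\delta\min(D,1)$.

\begin{proposition}\label{prop:D}
We have $\D\les\RR+\|\mu\|_2^2$.
\end{proposition}

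\begin{proof}
Apply Proposition \ref{prop:rig} around $y\in\mathcal Y$ with $\sigma_0=|\nb\ell_y|/b$, and call $\eps_y$ the corresponding $\eps$. We have $|\sigma(y)-\sigma_0|\les\delta D(y)$, by \eqref{phase} if $\chi(y)=1$ and by \eqref{bad} otherwise. With the bound on $\nb\sigma$ and \eqref{band}, this gives
\[
\sum_y\eps_y^2\les\RR+\delta^2\D+\|\mu\|_2^2.
\]
The proposition provides $\ell$ with $|\nb\ell|=|\nb\ell_y|$ and $\omega(\ell;B_{10}(y))\les\eps_y^2$. By Lemma \ref{lem:omega}(iii) we may assume that $|\nb\ell-\nb\ell_y|^2\les\eps_y^2+\omega_y$. Since $\nb\ell_y\in\Sigma$ has the same length as $\nb\ell$, we have $|\pi(\nb\ell)-\nb\ell|\les\delta|\nb\ell-\nb\ell_y|$. We change the gradient of $\ell$ into $\pi(\nb\ell)$ and keep its value at $y$. By minimality of $\ell_y$ and Lemma \ref{lem:omega}(ii), $\omega_y\les\eps_y^2+\delta^2\omega_y$. We sum over $y$ and absorb $\delta^2\D$.
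\end{proof}

\section{Expansion of the energy and proof of the main results}\label{S4}

In this section we write $I_1\approx I_2$ when
\[
|I_1-I_2|\les\delta(\D+\RR)+\delta^{-1}\|\mu\|_2^2.
\]
By \eqref{bad}, $\int\chi\Div V\approx0$ for every Lipschitz vector field $V$ with $|V|\les\delta$. We call a function of $(k,\te)\in A\times\R/\Z$ \emph{small} if its derivatives in $k$ of order $0$ to $4$ are $O(\delta)$ and are continuous away from $\te=\pm\tau$. Inside integrals, such functions are evaluated at $(k,\phi)$.

The first lemma contains the cancellations of the linear terms.

\begin{lemma}\label{lem:null}
Let $F$, $a^i$ and $M^{ij}$ be small.
\begin{itemize}
\item[(i)] If $\bar M=0$ and $k_iM^{ij}=0$, then $\int\chi M^{ij}\pt_ik_j\approx0$.
\item[(ii)] Assume that, in the sense of distributions in $\te$,
\begin{equation}\label{EL}
\pt_\te F=k\cdot\pt_\te a,\qquad\pt_{k_j}F=a^j+k_i\pt_\te M^{ij}.
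\end{equation}
Then $\LL:=F+a\cdot r+M^{ij}\pt_ik_j$ satisfies
\[
\int\chi\LL\approx\int\chi\big(\bar F(k)+\nb\bar F(k)\cdot r+\bar M^{ij}(k)\pt_ik_j\big).
\]
\item[(iii)] If $d\le3$, then $\int\chi\bar M^{ij}(k)\pt_ik_j\approx0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $P:=\int_0^\te M$ is periodic and $k_iP^{ij}=0$. The tensor $S^{ilj}:=(k_lP^{ij}-k_iP^{lj})/|k|^2$ is antisymmetric in $(i,l)$. So the second derivatives of $k$ cancel in the following divergence, and \eqref{phase} gives
\[
\pt_l\big[S^{ilj}(k,\phi)\,\pt_ik_j\big]=k_l\,\pt_\te S^{ilj}\,\pt_ik_j+O(\delta D^2)=M^{ij}\pt_ik_j+O(\delta D^2).
\]
We integrate against $\chi$. Only one derivative of $M$ in $k$ was used.

\medskip
(ii) Let $V$ be the primitive in $\te$ of $a-\bar a$ with $\bar V=0$. The first equation in \eqref{EL} says that $F=\bar F+k\cdot\pt_\te V$. Therefore
\[
\LL-\Div[V(k,\phi)]=\bar F+\bar a\cdot r+(M^{ij}-\pt_{k_j}V^i)\,\pt_ik_j.
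\]
We insert the same expression for $F$ in the second equation of \eqref{EL} and find
\[
\pt_{k_j}\bar F-\bar a^j=\pt_\te\big[k_i(M^{ij}-\pt_{k_j}V^i)\big].
\]
The left-hand side does not depend on $\te$ and the right-hand side has zero mean, so both vanish. Thus $\bar a=\nb\bar F$, and (i) applies to $M^{ij}-\pt_{k_j}V^i-\bar M^{ij}$.

\medskip
(iii) We first find $Y:\Sigma\to\R^d$ with $\|Y\|_{C^2}\les\delta$ and
\begin{equation}\label{weyl}
\xi\cdot dY(\xi)=\bar M^{ij}\xi_i\xi_j\qquad\text{for every vector $\xi$ tangent to }\Sigma.
\end{equation}
This is the linearized Weyl problem, see \cite{Ni}. We recall why it is solvable. Split $Y$ into a tangential part $Y^T$ and a normal component $Y^\perp$. The left-hand side of \eqref{weyl} is the quadratic form of $\operatorname{sym}\nb^\Sigma Y^T+Y^\perp\mathrm{II}$, where $\mathrm{II}$ is the second fundamental form. If $d=2$ we take $Y^T=0$ and divide by the curvature. If $d=3$, consider this operator on $(Y^T,Y^\perp)\in C^{3,1/2}\times C^{2,1/2}$, with values in the symmetric tensors of class $C^{2,1/2}$. It is onto for the round sphere. Indeed, $Y^\perp$ accounts for the trace. The trace-free part is the conformal Killing operator, which is elliptic, and its cokernel consists of the holomorphic quadratic differentials, which vanish on $\mathbf S^2$. Surjectivity, with a uniform bound, is stable under small perturbations of the operator. It therefore holds for $\Sigma$.

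We subtract $\Div[Y(\pi(k))]$ from the integrand. We may then assume that $\bar M$ is $O(\delta)$ in $C^1(\Sigma)$ and is antisymmetric on tangent vectors. There is a unique antisymmetric matrix $S(k)$ with $S^{ij}\xi_j=\bar M^{ij}\xi_j$ for all tangent $\xi$, and it is $O(\delta)$ in $C^1(\Sigma)$. Since $\pt_ik$ is tangent to $\Sigma$ and $k=\nb\phi-r$,
\[
\bar M^{ij}\pt_ik_j=S^{ij}\pt_ik_j=-S^{ij}\pt_ir_j=-\pt_i\big[S^{ij}(k)r_j\big]+O(\delta D^2).\qedhere
\]
\end{proof}

The second lemma deals with the terms which are linear in $w-\tilde w$ or in $\mu$. We shall use
\begin{equation}\label{divw}
\Div\tilde w-W'(\phi)=W'(\phi)\frac{k\cdot r}{|k|^2}+W(\phi)\Div\frac k{|k|^2}.
\end{equation}

\begin{lemma}\label{lem:J}
Let $J$ be a function of $(k,\te)\in A\times\R/\Z$.
\begin{itemize}
\item[(i)] If $\|J\|_{W^{1,\infty}}\les\delta$ and $J(k,\pm\tau)=0$, then
\[
\int\chi\,\pt_\te J\,k\cdot(w-\tilde w)=\int\chi J\,\big(\Div\tilde w-W'(\phi)+\mu\big)+O(\delta\D).
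\]
\item[(ii)] If $\|J\|_{W^{1,\infty}}\les1$ and $\bar J=0$, then $\int\chi J\mu\approx0$ and $\int\chi J\,\pt_i\mu\approx0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\pt_\te J\,k=\nb[J(k,\phi)]+O(\delta D)$. Integrate by parts and use $\Div w=W'(\phi)+(u-\tilde u)-\mu$. Since $|J|\les\delta\varrho(\phi)$, the errors are controlled by \eqref{bad} and \eqref{good}.

(ii) Since $2\pi|k|>1$ and $\bar J=0$, we have $\vartheta*J(k(x),\ell^x)=0$ for every $x\in\supp\chi$. For all $x$ and $R\ge1$,
\[
|\chi J(k,\phi)-\chi(x)J(k(x),\ell^x)|\les R^2D_R(x)\quad\text{in }B_R(x).
\]
This follows from \eqref{clean} if $x$ is $R$-clean and from $D_R(x)\gtrsim1$ otherwise. As $\vartheta$ decays rapidly, $|\vartheta*(\chi J)|\les\sum_{j\ge0}2^{-jd}D_{2^j}$. Hence $\|\vartheta*(\chi J)\|_2\les\D^{1/2}$. By $\mu=\vartheta*\mu$ and \eqref{band}, both integrals are $O(\D^{1/2}\|\mu\|_2)$.
\end{proof}

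We can now expand the unperturbed part of the energy.

\begin{proposition}\label{prop:E0}
We have
\[
\frac23\h(\Gamma)+\frac12\int|w|^2\approx\RR+\frac12\int(1-\chi)+\int\chi\big(E_0(k)+\nb E_0(k)\cdot r\big).
\]
\end{proposition}

\begin{proof}
We start from Proposition \ref{prop:cal}, whose error term is $\approx0$. On $\supp\chi$ put
\[
s:=W(\phi)/b,\qquad\tilde q:=W'(\phi)=\tilde u-m,\qquad\zeta:=w-\tilde w.
\]
We have $L_\sigma=\frac12+O(\delta(1+|w|^2))$, and the coefficients of $\mu$ and $\nb\mu$ are bounded. By \eqref{bad}, we may therefore extract the term $\frac12\int(1-\chi)$, insert the weight $\chi$ in the integrals, and replace $\sigma$ by $|k|/b$. In the rest of this proof $\sigma=|k|/b$, so that $\tilde w=s\hat k/\sigma$. Note that $1-s^2\les\varrho(\phi)$.

\medskip
\emph{Step 1. The terms containing $\mu$.} They only occur when $m=0$. By \eqref{good}, we may replace $\sigma(1-p^2)_+u$ by $\sigma(1-s^2)\tilde u$ and $X$ by $(\frac32s-\frac12s^3)\hat k$. These are Lipschitz functions of $(k,\phi)$ which change sign under $\phi\mapsto\phi+1/2$. By Lemma \ref{lem:J}(ii), their contribution is $\approx0$.

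\medskip
\emph{Step 2. Elimination of $u$ and $w$ from $L_\sigma$.} In the last term of $L_\sigma$ we may replace $(u,w)$ by $(\tilde u,\tilde w)$, by \eqref{good} and $|\nb\sigma|\les\delta D$. In the first term we write $(u-m)^2=\tilde q^2-2m(u-\tilde u)$. We claim that
\[
m\int\chi\sigma(u-\tilde u)\big(1-s^2-2\sigma^2\tilde w\cdot\zeta-\sigma^2|\zeta|^2\big)\approx0.
\]
We may assume $\mu=0$. By \eqref{good}, only the term with $\tilde w\cdot\zeta$ needs an argument. Since $\nb\tilde w=\tilde q\,\hat k\otimes\hat k+O(D)$, we have $u-\tilde u=\Div\zeta+O(D)$ and $|\operatorname{curl}\zeta|\les D$. Thus
\[
(u-\tilde u)\zeta=\Div\big(\zeta\otimes\zeta-\tfrac12|\zeta|^2\,\mathrm{Id}\big)+O(D|\zeta|).
\]
Testing with the Lipschitz field $\chi\sigma^3\tilde w$ proves the claim.

Put $\alpha:=1-\sigma^3\tilde q^2=O(\delta)$ and
\[
J:=\frac{\alpha(s^2-1)}{2\sigma^2\tilde q}.
\]
We regard such expressions as functions on $\Sigma\times\R/\Z$ and extend them to $A$ by composition with $\pi$. Then $J$ satisfies the assumptions of Lemma \ref{lem:J}(i), and $\pt_\te J\,k=\alpha\tilde w$. What remains of the first two terms of $L_\sigma$ is
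\[
\frac\sigma2\tilde q^2+\frac\alpha2|w|^2=\frac1{2\sigma^2}+J\tilde q+\alpha\,\tilde w\cdot\zeta+O(\delta|\zeta|^2).
\]
If $m=0$, then $J$ changes sign under $\phi\mapsto\phi+1/2$. So both parts of Lemma \ref{lem:J} give $\int\chi L_\sigma\approx\int\chi\LL_0$, where
\[
\LL_0:=\frac1{2\sigma^2}+J\Div\tilde w+\frac{\tilde q\,(s-s^3)}{2\sigma}\,\hat k\cdot\nb\sigma.
\]

\emph{Step 3. Computation of $\LL_0$.} The function
\[
\beta:=\frac{s^3-s}6\Big(\frac1{\sigma^3\tilde q}-\tilde q\Big)
\]
is Lipschitz continuous, since it vanishes where $\tilde q$ jumps. We have
\[
\Div\tilde w=\frac{\tilde q}{b\sigma}\hat k\cdot\nb\phi+\frac s\sigma\Div\hat k-\frac s{\sigma^2}\hat k\cdot\nb\sigma.
\]
In $\LL_0$, the coefficient of $\Div\hat k$ is thus $3\beta$, and that of $\hat k\cdot\nb\sigma$ is $(s-s^3)/(2\sigma^4\tilde q)=\pt_\sigma\beta$. Since $\tilde q^2=4b-2m\tilde q$, the coefficient of $\hat k\cdot\nb\phi$ is
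\[
\frac{\alpha(s^2-1)}{2b\sigma^3}=\pt_\te\beta-\frac\alpha{3b\sigma^3}=\pt_\te\Big(\beta-\frac{2m}3s\Big)+\Big(\frac43-\frac1{3b\sigma^3}\Big).
\]
The last bracket is the radial derivative of $E_0$, and $\frac1{2\sigma^2}+\nb E_0(k)\cdot k=E_0(k)$. Hence
\[
\LL_0=E_0(k)+\nb E_0(k)\cdot r+\Div\Big[\Big(\beta-\frac{2m}3s\Big)\hat k\Big]+\Big(2\beta+\frac{2m}3s\Big)\Div\hat k.
\]
The functions $\beta$ and $ms$ are small and odd in $\te$, and $\Div\hat k=|k|^{-1}(\mathrm{Id}-\hat k\otimes\hat k)^{ij}\pt_ik_j$. So Lemma \ref{lem:null}(i) applies to the last term, and the proof is complete.
\end{proof}

We turn to the perturbation.

\begin{proposition}\label{prop:E1}
There are small coefficients $F$, $a$, $M$, independent of $u$ and $\T$, which satisfy \eqref{EL} and $\bar F=E-E_0$, such that
\[
\int_\Gamma\psi(\nu)\,d\h+\int f(u(x+\cdot))\,dx\approx\int\chi\big(F+a\cdot r+M^{ij}\pt_ik_j\big).
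\]
\end{proposition}

\begin{proof}
We treat $\psi$ and each monomial separately and add the coefficients.

\medskip
\emph{Step 1. The surface term.} Let $\lambda$ be a smooth periodic function equal to $1$ on $[1/8,3/8]$ and to $0$ on $[-3/8,-1/8]$. Put $Y(k,\te):=\lambda(\te)\nb\psi(k)+\lambda(-\te)\nb\psi(-k)$. Then
\[
|\psi(\nu)-Y(k,\phi)\cdot\nu|\les\delta|\nu-\tilde\nu|^2.
\]
Indeed, this is trivial unless $|\nu-\tilde\nu|$ is small. In that case $\phi$ is close to $\pm\tau$, $Y=\nb\psi(\pm\hat k)$ and $|\nu\mp\hat k|\le2|\nu-\tilde\nu|$, so the bound follows from Taylor's formula and Euler's relation. By \eqref{bad} and \eqref{good},
\[
\int_\Gamma\psi(\nu)\approx\int_\Gamma\chi Y\cdot\nu\approx\frac12\int\chi\,u\,\big(\pt_\te Y\cdot(k+r)+\pt_{k_j}Y^i\,\pt_ik_j\big).
\]
Since $|\pt_\te Y|\les\delta\varrho$, estimate \eqref{good} allows us to replace $u$ by $U(\phi)$. We obtain the coefficients
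\[
a=\tfrac12U\pt_\te Y,\qquad F=k\cdot a,\qquad M^{ij}=\tfrac12U\pt_{k_j}Y^i.
\]
By homogeneity $k_i\pt_{k_j}Y^i=0$, which gives \eqref{EL}. An integration by parts in $\te$ gives $\bar F=\psi(k)+\psi(-k)$.

\medskip
\emph{Step 2. Expansion of a monomial.} Let $f$ be a monomial of range $R$, with $F$ and $Q$ as in \eqref{FQ}. In this step all errors are $O(\Theta(\D+\|\mu\|_2^2))$, so that their sum over all monomials is $\approx0$. In particular, we may discard the points which are not $R$-clean.

Let $x$ be $R$-clean. We use \eqref{taylor}, \eqref{clean} and $u-u_{\ell^x}=\Div(w-w_{\ell^x})+\mu$. With $Q$ evaluated at $(k(x),\phi(x),z)$, we get
\begin{equation}\label{expand}
f(u(x+\cdot))=F(k(x),\phi(x))+\int\big[Q\,\mu(x+z)-\nb_zQ\cdot(w-w_{\ell^x})(x+z)\big]dz+O(\Theta D_R(x)^2).
\end{equation}
Put $x_t:=x+tz$. Since $\tilde w(x_1)=w_{\ell^{x_1}}(x_1)$,
\begin{equation}\label{split}
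(w-w_{\ell^x})(x_1)=(w-\tilde w)(x_1)+\int_0^1\frac d{dt}\,w_{\ell^{x_t}}(x_1)\,dt.
\end{equation}
With all fields evaluated at $x_t$ and $\phi_t:=\phi+(1-t)k\cdot z$, the last integrand equals
\begin{equation}\label{dt}
W'(\phi_t)\big(z\cdot r+(1-t)z_iz_j\pt_ik_j\big)\frac k{|k|^2}+W(\phi_t)\,z_i\pt_i\frac k{|k|^2}.
\end{equation}
This is linear in $(r,\nb k)(x_t)$ and of size $O(R^2D_R(x))$. In the factor $\nb_zQ$ which multiplies it, we replace $(k(x),\phi(x))$ by $(k,\phi-tk\cdot z)$ evaluated at $x_t$. By \eqref{clean} the error is $O(\Theta D_R(x)^2)$. For fixed $(t,z)$ we then integrate in $x_t$ instead of $x$. The new domain is contained in $\{\chi=1\}$ and its complement has measure $O(R^d\D)$, so we may replace it by the weight $\chi$. The contribution of \eqref{dt} thus takes the form $\int\chi(a\cdot r+M^{ij}\pt_ik_j)$. For instance,
\[
a(k,\te)=-\int_0^1\!\!\int z\,\frac{k\cdot\nb_zQ(k,\te-tk\cdot z,z)}{|k|^2}\,W'\big(\te+(1-t)k\cdot z\big)\,dz\,dt.
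\]
A linear change of the variable $z$ transfers the dependence on $k$ from $W$ and $W'$ to the smooth factors. So the derivatives of $a$ and $M$ in $k$ of order at most $4$ are continuous and $O(\Theta)$.

We treat the first term of \eqref{split} and the term with $\mu$ in \eqref{expand} in the same way, with $t=1$. The errors are now bounded by the Cauchy--Schwarz inequality and \eqref{good}. Let
\[
h(k,\te):=\int Q(k,\te-k\cdot z,z)\,dz.
\]
Since $Q$ has compact support in $z$, we have $\int(\nb_zQ)(k,\te-k\cdot z,z)\,dz=\pt_\te h\,k$. These two terms therefore contribute
\begin{equation}\label{hterm}
\int\chi\big[h\mu-\pt_\te h\,k\cdot(w-\tilde w)\big].
\end{equation}
Translating the stripes over one period gives
\[
0=\int_0^1\pt_\te F\,d\te=\langle U',h(k,\cdot)\rangle=2h(k,-\tau)-2h(k,\tau).
\]
Let $h_0(k):=h(k,\pm\tau)$. In case (S) we have $h(k,\te+1/2)=-h(k,\te)$ and $\tau=1/4$, so $h_0=0$. Thus $h_0\mu=0$ in both cases. We apply Lemma \ref{lem:J}(i), which is linear in $J$, to $J=h_0-h$. It turns \eqref{hterm} into $\int\chi J(\Div\tilde w-W'(\phi))$. By \eqref{divw} this is one more contribution to $a$ and $M$, with the same bounds. Altogether,
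\begin{equation}\label{mono}
\int f(u(x+\cdot))\,dx=\int\chi\big(F+a\cdot r+M^{ij}\pt_ik_j\big)+O\big(\Theta(\D+\|\mu\|_2^2)\big).
\end{equation}

\emph{Step 3. The equations \eqref{EL} for a monomial.} They follow from the fact that the left-hand side of \eqref{mono} does not depend on the fields $(k,\phi)$.

Fix $\ell$ with $\nb\ell$ in the interior of $A$, and smooth compactly supported functions $k_1$ and $\phi_1$ with values in $\R^d$ and $\R$. On a large torus on which $u_\ell$ is periodic, take
\[
u=u_\ell,\qquad\chi=1,\qquad(k,\phi)=(\nb\ell,\ell)+\eps(k_1,\phi_1).
\]
Then $\mu=0$ and $w=w_\ell$. Step 2 and Lemma \ref{lem:J}(i) did not use $k\in\Sigma$. They only used the bound $|\nb k|+|r|\les D$ and the estimates \eqref{good} and \eqref{clean}. Here these hold with $D$ a constant of order $\eps$ and $\D$ of order $\eps^2$, with constants depending on $k_1$, $\phi_1$ and the torus. So \eqref{mono} holds with an error of order $\eps^2$, and the derivative of its right-hand side at $\eps=0$ vanishes:
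\[
\int\Big[\pt_\te F\,\phi_1+\nb_kF\cdot k_1+a\cdot(\nb\phi_1-k_1)+M^{ij}\pt_i(k_1)_j\Big]=0,
\]
with coefficients evaluated at $(\nb\ell,\ell)$. Since $k_1$ and $\phi_1$ are arbitrary, this is \eqref{EL}. Finally, after summation, $\bar F=E-E_0$ by \eqref{Ek}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:quant}]
Propositions \ref{prop:E0} and \ref{prop:E1} and Lemma \ref{lem:null}(ii) give
\begin{equation}\label{total}
\E(u)\approx\mathcal N+\RR+\frac12\int(1-\chi)+\int\chi\big(E(k)+\nb E(k)\cdot r\big)+\int\chi\bar M^{ij}(k)\pt_ik_j.
\end{equation}
We claim that the last integral is $\approx0$. For $d\le3$ this is Lemma \ref{lem:null}(iii). For $d\ge4$, we reflect the whole construction and apply \eqref{total} to $u(-x)$, with the fields $\chi(-x)$, $k(-x)$ and $-\phi(-x)$. The last integral changes sign, while all the other terms and the error bound are unchanged. Subtracting the two relations proves the claim.

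By \eqref{stress} and \eqref{phase}, $|\nb E(k)\cdot r|\le\frac12(E(k)-E_*)+C\delta D^2$. By \eqref{bad}, $\frac12\int(1-\chi)\approx E_*\int(1-\chi)$. Hence
\[
\E(u)-E_*|\T|\ge\mathcal N+\RR+\frac12\int\chi\,(E(k)-E_*)-C\delta(\D+\RR)-C\delta^{-1}\|\mu\|_2^2.
\]
For $\delta$ small, \eqref{N} and Proposition \ref{prop:D} allow us to absorb the negative terms. We obtain
\begin{equation}\label{final}
\E(u)-E_*|\T|\gtrsim\D+\int\chi\,(E(k)-E_*)\ge0.
\end{equation}

If $\E(u)=E_*|\T|$, then $\D=0$. So $u=u_{\ell_y}$ in $B_{10}(y)$ for every $y$, and by Lemma \ref{lem:omega}(iii) these patterns all coincide on $\R^d$. Thus $u=u_\ell$, and $E(\nb\ell)=\E(u)/|\T|=E_*$. The converse is clear. This proves Theorem \ref{thm:main}.

For Theorem \ref{thm:quant}, let $x\in\T$ and choose $y\in\mathcal Y$ with $|x-y|\le1$. If $\chi(x)=1$ we take $\ell=\ell^x$. By \eqref{phase} and Lemma \ref{lem:omega}(ii), the bracket in the statement is $\les D(x)^2+E(k(x))-E_*$. If $\chi(x)<1$ we take $\ell=\ell_y$, and the bracket is $\les\omega_y+1\les D(x)^2$. We integrate in $x$ and use \eqref{final}.
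\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\kappa=\delta/2$ and $K_0(z):=G_\kappa(z)\lambda(|z|/R)$, where $\lambda$ is smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. As $R\to\infty$, $K_0-G_\kappa$ tends to $0$ in the Schwartz space. Let $u:=2\cdot\mathbf 1_\Omega-1$, so that $u(x)u(x+z)=1-2|\mathbf 1_\Omega(x+z)-\mathbf 1_\Omega(x)|$. Up to a constant multiple of $|\T|$, the energy of the corollary is $\E(u)$ in case (S), with $\psi=0$ and
\[
f(u)=\frac12\iint\varphi(z_1)\,(K-G_\kappa)(z_2-z_1)\,u(z_1)u(z_2)\,dz_1\,dz_2,
\]
where $\varphi\in C_c^\infty(B_1)$ has integral $1$. By a dyadic decomposition, $\|f\|$ is bounded by a Schwartz seminorm of $K-G_\kappa$. So $\|f\|\le\delta/2$ if $R$ is large and $K$ is close to $K_0$. The energy is centrally symmetric, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
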